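\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[T1]{fontenc}

\newcommand{\rr}[1]{\mathbf R^{#1}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\nm}[2]{\Vert #1\Vert _{#2}}
\newcommand{\cdo}{\,\cdot\,}
\newcommand{\cA}{\mathcal A}
\newcommand{\tA}{\widetilde{\mathcal A}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\sB}{\mathscr B}
\newcommand{\sF}{\mathscr F}
\newcommand{\sS}{\mathscr S}
\newcommand{\bp}{{\boldsymbol p}}
\newcommand{\br}{{\boldsymbol r}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\title[The Zak transform via the Dirac comb]
{The Zak transform on Gelfand-Shilov and modulation spaces
via the Dirac comb}
\author{Claude}
\date{Autonomous unpublished manuscript}

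\begin{document}

\begin{abstract}
We give a short proof of Toft's descriptions of the images of
Gelfand-Shilov spaces, their duals and weighted quasi-Banach modulation
spaces under the Zak transform. Up to a shear and a partial Fourier
transform, the Zak transform of $f$ is the tensor product of $f$ with a
Dirac comb. The distribution theorem then reduces to Poisson's formula,
and the modulation space theorem to a product formula for short-time
Fourier transforms and Minkowski's inequality.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we give a new proof of the main results of \cite{ToZ},
where Toft characterized Gelfand-Shilov spaces, their duals and
modulation spaces by means of the Zak transform. We keep the full
generality of these results: quasi-analytic classes, arbitrary lattices,
mixed exponents in $(0,\infty]$, weights of exponential growth, and
arbitrary windows.

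The Zak transform with respect to a lattice $\Lambda\subseteq\rr d$ is
$$
Zf(x,\xi)=\sum_{j\in\Lambda}f(x-j)e^{i\scal j\xi}.
$$
It produces quasi-periodic functions, and these are determined by their
values on a parallelepiped $Q\subseteq\rr{2d}$. Up to a constant, $Z$ is
unitary from $L^2(\rr d)$ to $L^2(Q)$, and it identifies the Schwartz
space with the smooth quasi-periodic functions (see \cite{Ja1} and
\cite[Chapter 8]{Gr}). Some spaces of generalized functions were
considered by Janssen in \cite{Ja1}.

For modulation spaces, mapping properties were obtained by Tinaztepe and
Heil \cite{TH}. Janssen \cite{Ja2} used Gabor frames to characterize
Feichtinger's algebra and related spaces through products of Zak
transforms. A recent account of that criterion is given in
\cite[Section 4.2]{CP}.

Theorems 2.2, 2.5 and 2.13 in \cite{ToZ} identify the images of the test
function spaces, the distribution spaces and the modulation spaces,
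respectively. The simplest case of the last theorem reads
\begin{equation}\label{Eq:Intro}
\nm f{M^p}\asymp\nm{V_\Phi(Zf)}{L^p(Q\times\rr{2d})},
\qquad 0<p\le\infty,
\end{equation}
where $V_\Phi$ is the short-time Fourier transform. It has lately been
applied to quantum error correction in \cite{LO}. Toft's proof for
distributions relies on Fourier expansions of periodic ultra-distributions
from \cite{ToN} and on a tensor product theorem. His proof for modulation
spaces relies on the Wiener amalgam estimates and the norm equivalences
for periodic elements in \cite{ToW}.

We use none of these tools. Our starting point is the identity
\begin{equation}\label{Eq:IntroComb}
Zf=T(f\otimes\Delta),
\end{equation}
where $\Delta$ is the Dirac comb of $\Lambda$, and $T$ is a shear
followed by a partial inverse Fourier transform. Under $T$,
quasi-periodicity becomes invariance under the translations and
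modulations that fix $\Delta$. By Poisson's formula, the distributions
with this invariance are exactly those of the form $f\otimes\Delta$. This
is the distribution theorem.

Moreover, \eqref{Eq:IntroComb} shows that for the window
$\Phi_0=T(\phi\otimes\psi)$,
\begin{equation}\label{Eq:IntroProd}
|V_{\Phi_0}(Zf)(x,\xi,\eta,y)|
=|V_\phi f(x-y,\eta)|\cdot|Z\psi(-y,\xi-\eta)|.
\end{equation}
The last factor is periodic, bounded and independent of $f$. Hence, for
this window, \eqref{Eq:Intro} is an equality up to an explicit constant.
Mixed norms are handled by Minkowski's inequality. One pointwise estimate,
which we prove, then removes both the special choice of window and the
dependence on the exponents used on $Q$.

The ingredients have a history. That the Zak transform is a matrix
coefficient against the Dirac comb is well known, see e.g.\ \cite{AK}.
Lemma \ref{Lem:Comb} adapts the classical treatment of periodic
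distributions by a partition of unity \cite[Section 7.2]{Ho}. Formula
\eqref{Eq:IntroProd} is modelled on the product formula for the short-time
Fourier transform of a Wigner distribution (see \cite[Section 14.5]{Gr}
and \cite{CG}). Lemma \ref{Lem:Rho} is the absorption argument of
Str\"omberg and Torchinsky \cite{ST} and Rychkov \cite{Ry}, moved to phase
space. For test functions we follow the usual estimate of Fourier
coefficients, as in \cite{Gr,ToZ}. Our contribution is the reduction of
the other two theorems to \eqref{Eq:IntroComb} and \eqref{Eq:IntroProd}.

Section \ref{Sec1} contains notation and standard facts. In Section
\ref{Sec2} we state and prove the three theorems. Their applications to
duality and to operators, in Sections 3 and 4 of \cite{ToZ}, are not
discussed here.

\section{Preliminaries}\label{Sec1}

Here we fix notation for Gelfand-Shilov spaces, lattices and modulation
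spaces. We write $A\lesssim B$ when $A\le CB$ with $C$ independent of the
variables and of the distribution under study, and $A\asymp B$ when also
$B\lesssim A$. The form $(\cdo,\cdo)$ extends the $L^2$ product, and
$$
\sF f(\xi)=(2\pi)^{-\frac n2}\int_{\rr n}f(x)e^{-i\scal x\xi}\,dx,
\qquad
\pi(a,\mu)f=e^{i\scal\cdo\mu}f(\cdo-a).
$$

\subsection{Gelfand-Shilov spaces}

Let $s,\sigma,h>0$. For $f\in C^\infty(\rr n)$ put
$$
\nm fh=\sup_{k,\alpha,x}
\frac{(1+|x|)^k|\partial^\alpha f(x)|}
{h^{k+|\alpha|}\,k!^s\,|\alpha|!^\sigma}.
$$
The Gelfand-Shilov spaces $\cS_s^\sigma(\rr n)$ and
$\Sigma_s^\sigma(\rr n)$ are the inductive and projective limits, with
respect to $h$, of the corresponding Banach spaces. We write
$\Sigma_1=\Sigma_1^1$. The spaces $\cS_{s,\sigma}^{\sigma,s}$ and
$\Sigma_{s,\sigma}^{\sigma,s}$ on $\rr n\times\rr d$ are obtained in the
same way from the norms
$$
\sup_{k,l,\alpha,\beta,x,\xi}
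\frac{(1+|x|)^k(1+|\xi|)^l|\partial_x^\alpha\partial_\xi^\beta\Phi(x,\xi)|}
{h^{k+l+|\alpha+\beta|}\,k!^s\,l!^\sigma\,|\alpha|!^\sigma\,|\beta|!^s}.
$$
These norms define the same spaces and topologies as the customary ones
with monomials and multi-index factorials.

To treat all cases at once, we let $(\cA,\tA)$ be one of the pairs
$$
(\cS_s^\sigma,\cS_{s,\sigma}^{\sigma,s}),\qquad
(\Sigma_s^\sigma,\Sigma_{s,\sigma}^{\sigma,s}),\qquad
(\sS,\sS),
$$
where $\sS$ is the Schwartz space. Duals carry the strong topology.

We use the following basic properties (see \cite[Chapter IV]{GS} and
\cite{CCK}). Invertible linear changes of variables, the operators
$\pi(a,\mu)$, and tensor multiplication by a fixed element of $\cA$ act
continuously on the spaces $\cA$. The Fourier transform $\sF_2$ in the last
$d$ variables is a homeomorphism from $\cA(\rr{n+d})$ onto
$\tA(\rr n\times\rr d)$. Finally, $\cA$ is dense in $\cA'$.

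\subsection{Lattices and mixed norms}

Let $E=\{e_1,\dots,e_d\}$ be an ordered basis of $\rr d$. It generates a
lattice $\Lambda_E$ and spans a closed parallelepiped $Q_E$. The dual basis
$E'$ is defined by $\scal{e_k}{e_l'}=2\pi\delta_{kl}$. Throughout, $E$ is
fixed and
$$
\Lambda=\Lambda_E,\qquad\Lambda'=\Lambda_{E'},\qquad Q=Q_E\times Q_{E'}.
$$

\begin{rem}\label{Rem:Sums}
Let $K$ belong to $\cA(\rr{n+d})$ or to $\tA(\rr n\times\rr d)$. Then the
sum of $K(\cdo,z)$ over a lattice in $\rr d$ converges absolutely in
$\cA(\rr n)$ and depends continuously on $K$. Indeed,
$(k+d+1)!\le2^{k+d+1}k!\,(d+1)!$ and the definitions give
$$
\nm{K(\cdo,z)}{2^sh}\le C_h(1+|z|)^{-d-1}\nm Kh,
$$
and the Schwartz case is the same. Consequently, for $K\in\cA(\rr{n+d})$
both sides of Poisson's formula
\begin{equation}\label{Eq:Poisson}
\sum_{j\in\Lambda}K(\cdo,j)
=c_E\sum_{\kappa\in\Lambda'}(\sF_2K)(\cdo,\kappa),
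\qquad c_E=(2\pi)^{\frac d2}|Q_E|^{-1},
\end{equation}
converge in $\cA(\rr n)$.
\end{rem}

Let $E_1,E_2$ be ordered bases of $\rr d$ and let
$\bp\in(0,\infty]^{2d}$. The quasi-norm in $\sB=L^\bp_{E_1\times E_2}$ of a
function $u(y,\eta)$ is obtained as follows. Express $y$ in the basis $E_1$
and $\eta$ in the basis $E_2$, and take the $L^{p_1},\dots,L^{p_{2d}}$
quasi-norms successively in the $2d$ coordinates. This quasi-norm is
monotone, and it is invariant under translations and under
$(y,\eta)\mapsto(-y,\eta)$. If $0<\rho\le\min(1,\bp)$ and $u_z\ge0$, then
Minkowski's inequality in $L^{\bp/\rho}_{E_1\times E_2}$ says that
\begin{equation}\label{Eq:Mink}
\Big\Vert\Big(\int u_z^\rho\,dz\Big)^{\frac1\rho}\Big\Vert_\sB^\rho
\le\int\nm{u_z}\sB^\rho\,dz.
\end{equation}

\subsection{Modulation spaces}

The short-time Fourier transform of $F\in\Sigma_1'(\rr n)$ with window
$\Phi\in\Sigma_1(\rr n)$ is
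$$
V_\Phi F(X)=(2\pi)^{-\frac n2}(F,\pi(X)\Phi),\qquad X\in\rr{2n}.
$$
The next lemma is standard (cf.\ \cite[Lemma 11.3.3]{Gr} and \cite{GZ}).
A proof is included in Appendix \ref{App}.

\begin{lemma}\label{Lem:STFT}
Let $F\in\Sigma_1'(\rr n)$ and $\Phi,\Psi\in\Sigma_1(\rr n)$ with
$\Phi\ne0$.
\begin{enumerate}
\item $V_\Phi F$ is continuous, and it is $O(e^{N_0|X|})$ for some $N_0$.
\item For every $N>0$ there is a constant $C_N$, independent of $F$, such
that $|V_\Psi F|\le C_N\,|V_\Phi F|*e^{-N|\cdo|}$.
\end{enumerate}
\end{lemma}

A positive measurable function $\omega_0$ on $\rr{2d}$ is a moderate weight
if
\begin{equation}\label{Eq:Moderate}
\omega_0(X+Y)\lesssim\omega_0(X)e^{c|Y|}
\end{equation}
for some $c>0$. By \cite{GrW}, this covers every weight that is moderate
with respect to a locally bounded weight. Fix
$\phi\in\Sigma_1(\rr d)\setminus0$. The modulation space
$M^\bp_{(\omega_0)}=M^\bp_{E_1\times E_2,(\omega_0)}(\rr d)$ is the set of
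$f\in\Sigma_1'(\rr d)$ for which
$$
\nm f{M^\bp_{(\omega_0)}}=\nm{V_\phi f\cdot\omega_0}\sB
$$
is finite (see \cite{Gr}, and \cite{GaSa} for exponents below one).

\section{The Zak transform on Gelfand-Shilov spaces and modulation spaces}
\label{Sec2}

We first describe the target spaces. We then treat test functions and
distributions, and finally modulation spaces.

\subsection{Quasi-periodic functions and distributions}

For $f\in\sS(\rr d)$ let
$$
Z_Ef(x,\xi)=\sum_{j\in\Lambda}f(x-j)e^{i\scal j\xi}.
$$
A function or distribution $F$ on $\rr{2d}$ is \emph{quasi-periodic} if
$$
F(x+j,\xi)=e^{i\scal j\xi}F(x,\xi),\quad F(x,\xi+\kappa)=F(x,\xi),
\qquad j\in\Lambda,\ \kappa\in\Lambda'.
$$
Equivalently,
\begin{equation}\label{Eq:QP}
\pi(j,0,0,j)F=F=\pi(0,\kappa,0,0)F,
\qquad j\in\Lambda,\ \kappa\in\Lambda'.
\end{equation}
An index shift shows that $Z_Ef$ is quasi-periodic.

For a compact convex set $K\subseteq\rr{2d}$ with interior points, let
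$$
\nm F{K,h}=\sup_{\alpha,\beta}\,\sup_K
\frac{|\partial_x^\alpha\partial_\xi^\beta F|}
{h^{|\alpha+\beta|}\,|\alpha|!^\sigma\,|\beta|!^s}.
$$
The inductive and projective limits in $h$ are the Gevrey classes
$\cE^{\sigma,s}(K)$ and $\cE^{\sigma,s;0}(K)$. Their projective limits in
$K$ are $\cE^{\sigma,s}(\rr{2d})$ and $\cE^{\sigma,s;0}(\rr{2d})$. We
denote by
$$
\cE^{\sigma,s}_{Z,E},\qquad\cE^{\sigma,s;0}_{Z,E},\qquad
C^\infty_{Z,E},\qquad\tA'_{Z,E}
$$
the subspaces of quasi-periodic elements of $\cE^{\sigma,s}$,
$\cE^{\sigma,s;0}$, $C^\infty$ and $\tA'$ on $\rr{2d}$, with the induced
topologies. In \cite{ToZ}, the three versions of $\tA'_{Z,E}$ are called
$(\cE^{\sigma,s}_{Z,E})'$, $(\cE^{\sigma,s;0}_{Z,E})'$ and $\sS'_{Z,E}$.

Next let $\sB$ and $\omega_0$ be as in Section \ref{Sec1}, and put
$$
\omega(x,\xi,\eta,y)=\omega_0(x-y,\eta).
$$
For $F\in\Sigma_1'(\rr{2d})$ and $\Phi\in\Sigma_1(\rr{2d})\setminus0$,
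define
$$
H_\Phi F(x,\xi)
=\big\Vert(y,\eta)\mapsto(V_\Phi F\cdot\omega)(x,\xi,\eta,y)\big\Vert_\sB.
$$
Given $\br\in(0,\infty]^{2d}$, the space $W^{\br,\bp}_{Z,(\omega)}$ is the
set of quasi-periodic $F\in\Sigma_1'(\rr{2d})$ for which
$$
\nm F{W^{\br,\bp}_{Z,(\omega)}}=\nm{H_\Phi F}{L^\br_{E\times E'}(Q)}
$$
is finite. The spaces $W^{\br,\bp}_{Z,E,E_0,(\omega)}$ of \cite{ToZ}
correspond to $E_1=E$ and $E_2=E_0'$.

\subsection{Test functions and distributions}

The following two theorems contain Theorems 2.1, 2.2 and 2.5 of
\cite{ToZ}.

\begin{thm}\label{Thm:Test}
Let $s,\sigma>0$. Then $Z_E$ is a homeomorphism from
$\cS_s^\sigma(\rr d)$ onto $\cE^{\sigma,s}_{Z,E}$, from
$\Sigma_s^\sigma(\rr d)$ onto $\cE^{\sigma,s;0}_{Z,E}$, and from
$\sS(\rr d)$ onto $C^\infty_{Z,E}$.
\end{thm}

\begin{thm}\label{Thm:Dist}
Let $s,\sigma>0$ and let $\cA$ be $\cS_s^\sigma$, $\Sigma_s^\sigma$ or
$\sS$. Then $Z_E$ extends uniquely from $\sS(\rr d)$ to a homeomorphism
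from $\cA'(\rr d)$ onto $\tA'_{Z,E}$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{Thm:Test}]
Let $F$ be smooth and quasi-periodic, and let $f(x)$ be the mean value of
$F(x,\cdo)$ over $Q_{E'}$. By quasi-periodicity, the Fourier coefficients
of $F(x,\cdo)$ are $f(x-j)$, $j\in\Lambda$. Thus $F=Z_Ef$. Conversely, if
$F=Z_Ef$ with $f\in\sS$, then this mean value returns $f$. Termwise
differentiation and integration by parts give, for all $x$ and $\xi$,
\begin{align}
|\partial_x^\alpha\partial_\xi^\beta F(x,\xi)|
&\le\sum_{j\in\Lambda}|j|^{|\beta|}\,|\partial^\alpha f(x-j)|,
\label{Eq:Up}\\
|j^\beta\partial^\alpha f(x-j)|
&\le\sup_{Q_{E'}}|\partial_x^\alpha\partial_\xi^\beta F(x,\cdo)|.
\label{Eq:Down}
\end{align}
For $x$ in a compact set we have $1+|x-j|\asymp1+|j|$. Since $\Lambda$ is
discrete, we also have $(1+|j|)^k\le c^k(1+\max_{|\beta|=k}|j^\beta|)$ on
$\Lambda$, for some $c$. The Schwartz case follows.

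For the other cases, estimate the terms in \eqref{Eq:Up} by $\nm fh$ with
$k=|\beta|+d+1$. In \eqref{Eq:Down} take $x\in Q_E$ and
$|\beta|\in\{0,k\}$, and note that $1\le C_hh^kk!^s$. We obtain
\begin{equation}\label{Eq:TwoSided}
\nm F{K,c_Kh}\le C_{K,h}\nm fh,\qquad\nm f{c_Qh}\le C_h\nm F{Q,h},
\end{equation}
where $c_K$ and $c_Q$ do not depend on $h$. This proves the Beurling case,
and it shows that $Z_E:\cS_s^\sigma\to\cE^{\sigma,s}_{Z,E}$ is a continuous
bijection.

For the inverse of the last map we use \cite[Theorem 7$'$]{Ko}: if $X$ is
the inductive limit of a sequence of Banach spaces $X_n$ with compact
inclusions, then a closed subspace $Y$ is the inductive limit of the spaces
$Y\cap X_n$. By the Arzel\`a-Ascoli theorem, $X=\cE^{\sigma,s}(Q)$ is such
a limit. Let $Y$ consist of those elements of $X$ that extend to smooth
quasi-periodic functions. It is closed, since quasi-periodic functions that
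converge in $C^\infty(Q)$ converge in $C^\infty(\rr{2d})$. By
\eqref{Eq:TwoSided}, $F\mapsto f$ is continuous on each $Y\cap X_n$, hence
on $Y$, and hence on $\cE^{\sigma,s}_{Z,E}$.
\end{proof}

We turn to distributions. Define
$$
(TG)(x,\xi)=(2\pi)^{-\frac d2}\int_{\rr d}G(x-t,t)e^{i\scal t\xi}\,dt.
$$
This is a shear followed by $\sF_2^{-1}$. Hence $T$ is unitary on $L^2$,
and it is a homeomorphism from $\cA(\rr{2d})$ onto $\tA(\rr{2d})$ and from
$\cA'(\rr{2d})$ onto $\tA'(\rr{2d})$. The substitution $t\mapsto t+b$ gives
\begin{equation}\label{Eq:Cov}
T\circ\pi(a,b,\mu,\nu)
=e^{i\scal b{\nu-\mu}}\,\pi(a+b,\mu-\nu,\mu,b)\circ T.
\end{equation}
Comparing with \eqref{Eq:QP}, we see that $TG$ is quasi-periodic exactly
when
\begin{equation}\label{Eq:Inv}
G(x,t-j)=G(x,t)=e^{i\scal t\kappa}G(x,t),
\qquad j\in\Lambda,\ \kappa\in\Lambda'.
\end{equation}

Let $\Delta=(2\pi)^{d/2}\sum_{j\in\Lambda}\delta_j$. For
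$f\in\cA'(\rr d)$, we define $f\otimes\Delta$ by
\begin{equation}\label{Eq:Tensor}
(f\otimes\Delta,\varphi)
=(2\pi)^{\frac d2}\Big(f,\sum_{j\in\Lambda}\varphi(\cdo,j)\Big),
\qquad\varphi\in\cA(\rr{2d}).
\end{equation}
By Remark \ref{Rem:Sums}, $f\mapsto f\otimes\Delta$ is the adjoint of a
continuous map, and is therefore continuous from $\cA'(\rr d)$ to
$\cA'(\rr{2d})$.

\begin{lemma}\label{Lem:Comb}
The map $f\mapsto f\otimes\Delta$ is a homeomorphism from $\cA'(\rr d)$
onto the set of $G\in\cA'(\rr{2d})$ that satisfy \eqref{Eq:Inv}.
\end{lemma}

\begin{proof}
If $\cA(\rr d)=\{0\}$, then all the spaces are trivial. Otherwise,
modulating and normalizing a non-zero element gives $\theta\in\cA(\rr d)$
with integral one. Then
$$
\chi(t)=\int_{Q_E}\theta(t-z)\,dz
\quad\text{satisfies}\quad
\chi\in\cA(\rr d),\quad\sum_{j\in\Lambda}\chi(t-j)=1.
$$
Define a continuous map $R:\cA'(\rr{2d})\to\cA'(\rr d)$ by
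$$
(RG,g)=(2\pi)^{-\frac d2}(G,g\otimes\chi),\qquad g\in\cA(\rr d).
$$
By \eqref{Eq:Tensor}, $f\otimes\Delta$ satisfies \eqref{Eq:Inv}, and
$R(f\otimes\Delta)=f$.

It remains to show that $G=(RG)\otimes\Delta$ when $G$ satisfies
\eqref{Eq:Inv}. For $\varphi\in\cA(\rr{2d})$ we have, with $G$ acting in
the variables $(x,t)$,
\begin{align*}
(G,\varphi)
&=\sum_{j\in\Lambda}\big(G,\varphi(x,t)\chi(t-j)\big)
=\sum_{j\in\Lambda}\big(G,\varphi(x,t+j)\chi(t)\big)\\
&=c_E\sum_{\kappa\in\Lambda'}
\big(G,(\sF_2\varphi)(x,\kappa)e^{i\scal t\kappa}\chi(t)\big)
=c_E\sum_{\kappa\in\Lambda'}\big(G,(\sF_2\varphi)(x,\kappa)\chi(t)\big)\\
&=\sum_{j\in\Lambda}\big(G,\varphi(x,j)\chi(t)\big)
=\big((RG)\otimes\Delta,\varphi\big).
\end{align*}
The second and fourth equalities are \eqref{Eq:Inv}. The first, third and
fifth follow from Remark \ref{Rem:Sums} and \eqref{Eq:Poisson}, applied in
the variable $z$ to
$$
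\varphi(x,t)\chi(t-z),\qquad\varphi(x,t+z)\chi(t),\qquad
\varphi(x,z)\chi(t),
$$
respectively. These functions belong to $\cA(\rr{3d})$, since they arise
from $\varphi\otimes\chi$ by invertible linear changes of variables.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Dist}]
We have $T^{-1}\Phi(x,t)=(\sF_2\Phi)(x+t,t)$. For $f\in\sS(\rr d)$ and
$\Phi\in\tA(\rr{2d})$, termwise integration therefore gives
$(Z_Ef,\Phi)=(f\otimes\Delta,T^{-1}\Phi)$, that is,
\begin{equation}\label{Eq:Main}
Z_Ef=T(f\otimes\Delta).
\end{equation}
Take this as the definition of $Z_E$ on $\cA'(\rr d)$. By Lemma
\ref{Lem:Comb} and the equivalence preceding \eqref{Eq:Inv}, $Z_E$ is a
homeomorphism onto $\tA'_{Z,E}$, with inverse $R\circ T^{-1}$. Uniqueness
follows from the density of $\cA$ in $\cA'$.
\end{proof}

\subsection{Modulation spaces}

The next result contains Theorem 2.13 of \cite{ToZ}.

\begin{thm}\label{Thm:Mod}
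Let $E,E_1,E_2$ be ordered bases of $\rr d$, let
$\bp,\br\in(0,\infty]^{2d}$, and let $\omega_0$ be a moderate weight on
$\rr{2d}$. For any windows $\phi\in\Sigma_1(\rr d)\setminus0$ and
$\Phi\in\Sigma_1(\rr{2d})\setminus0$,
\begin{equation}\label{Eq:Mod}
\nm f{M^\bp_{(\omega_0)}}\asymp\nm{Z_Ef}{W^{\br,\bp}_{Z,(\omega)}},
\qquad f\in\Sigma_1'(\rr d),
\end{equation}
where infinite values are allowed. The unique continuous extension of $Z_E$
from $\Sigma_1(\rr d)$ to $\Sigma_1'(\rr d)$ restricts to a homeomorphism
from $M^\bp_{(\omega_0)}$ onto $W^{\br,\bp}_{Z,(\omega)}$.
\end{thm}

The proof has two parts. Lemma \ref{Lem:Prod} gives the result for one
window, and Lemmas \ref{Lem:Rho} and \ref{Lem:Window} pass to arbitrary
$\Phi$ and $\br$. From now on $\rho=\min(1,\bp,\br)$.

\begin{lemma}\label{Lem:Prod}
Let $\psi\in\Sigma_1(\rr d)\setminus0$, $\Phi_0=T(\phi\otimes\psi)$ and
$f\in\Sigma_1'(\rr d)$. Then
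\begin{equation}\label{Eq:Prod}
|V_{\Phi_0}(Z_Ef)(x,\xi,\eta,y)|
=|V_\phi f(x-y,\eta)|\cdot|Z_E\psi(-y,\xi-\eta)|,
\end{equation}
and
\begin{equation}\label{Eq:Special}
\sup H_{\Phi_0}(Z_Ef)\lesssim\nm f{M^\bp_{(\omega_0)}}
\lesssim\nm{H_{\Phi_0}(Z_Ef)}{L^\rho(Q)}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{Eq:Cov}, $\pi(x,\xi,\eta,y)\Phi_0$ is a unimodular multiple of
$$
T\big(\pi(x-y,\eta)\phi\otimes\pi(y,\eta-\xi)\psi\big).
$$
By \eqref{Eq:Main} and \eqref{Eq:Tensor}, the left-hand side of
\eqref{Eq:Prod} thus equals
$$
(2\pi)^{-\frac d2}\,|(f,\pi(x-y,\eta)\phi)|\cdot
\Big|\sum_{j\in\Lambda}\psi(j-y)e^{i\scal j{\eta-\xi}}\Big|.
$$
Replacing $j$ by $-j$ gives \eqref{Eq:Prod}.

Put $u=|V_\phi f|\,\omega_0$ and $m=|Z_E\psi|$. The function $m$ is
continuous, $\Lambda\times\Lambda'$-periodic and not identically zero. The
substitution $a=x-y$ preserves the quasi-norm of $\sB$, so
$$
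H_{\Phi_0}(Z_Ef)(x,\xi)=\nm{u_{x,\xi}}\sB,
\qquad
u_{x,\xi}(a,\eta)=u(a,\eta)\,m(a-x,\xi-\eta).
$$
Since $m$ is bounded, the first inequality in \eqref{Eq:Special} follows.
Since $m$ is periodic,
$$
\iint_Qu_{x,\xi}^\rho\,dx\,d\xi=\nm m{L^\rho(Q)}^\rho\,u^\rho,
$$
and the second inequality follows from \eqref{Eq:Mink}.
\end{proof}

\begin{lemma}\label{Lem:Rho}
Let $\Phi\in\Sigma_1(\rr n)\setminus0$ and $N>0$. Then
$$
\big(|V_\Phi F|*e^{-N|\cdo|}\big)^\rho
\lesssim|V_\Phi F|^\rho*e^{-\rho N|\cdo|},
\qquad F\in\Sigma_1'(\rr n).
$$
\end{lemma}

\begin{proof}
Put $u=|V_\Phi F|$, $J_N=u*e^{-N|\cdo|}$ and
$I_N=u^\rho*e^{-\rho N|\cdo|}$. Clearly
\begin{equation}\label{Eq:Split}
J_N(X)\le\Big(\sup_Yu(Y)e^{-N|X-Y|}\Big)^{1-\rho}I_N(X).
\end{equation}
Lemma \ref{Lem:STFT} (2) with $\Psi=\Phi$ and the triangle inequality give
$$
u(Y)\le C_NJ_N(Y)\le C_Ne^{N|X-Y|}J_N(X).
$$
Inserting this in \eqref{Eq:Split}, we get
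\begin{equation}\label{Eq:Absorb}
J_N(X)^\rho\le C_N^{1-\rho}I_N(X)\qquad\text{whenever }J_N(X)<\infty.
\end{equation}

It remains to check that $J_N(X)$ is finite when $I_N(X)$ is. By Lemma
\ref{Lem:STFT} (1), there is an $L\ge N$, depending on $F$, such that $J_L$
is finite everywhere. Then \eqref{Eq:Absorb} with $L$ in place of $N$ gives
$$
u(Y)^\rho\le C_L^\rho J_L(Y)^\rho\le C_LI_L(Y)\le C_LI_N(Y)
\le C_Le^{\rho N|X-Y|}I_N(X).
$$
So the supremum in \eqref{Eq:Split} is finite, and hence so is $J_N(X)$.
\end{proof}

\begin{lemma}\label{Lem:Window}
Let $\Phi,\Psi\in\Sigma_1(\rr{2d})\setminus0$. For quasi-periodic
$F\in\Sigma_1'(\rr{2d})$,
$$
\sup H_\Psi F\lesssim\nm{H_\Phi F}{L^\rho(Q)}.
$$
\end{lemma}

\begin{proof}
The weight $\omega$ satisfies \eqref{Eq:Moderate} on $\rr{4d}$ for some
$c$. Lemma \ref{Lem:STFT} (2) and Lemma \ref{Lem:Rho} with $N=c+2/\rho$
give
$$
|V_\Psi F\cdot\omega|^\rho
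\lesssim|V_\Phi F\cdot\omega|^\rho*e^{-2|\cdo|}.
$$
Note that $2|(z,w)|\ge|z|+|w|$ for $z,w\in\rr{2d}$. Apply \eqref{Eq:Mink}
in the variables $(y,\eta)$ and use the translation invariance of $\sB$.
This yields
\begin{equation}\label{Eq:HConv}
H_\Psi F(z)^\rho\lesssim\int_{\rr{2d}}H_\Phi F(z')^\rho e^{-|z-z'|}\,dz'.
\end{equation}
By \eqref{Eq:QP}, $|V_\Phi F|$ is invariant under translation by
$(j,\kappa,0,j)$ for $j\in\Lambda$ and $\kappa\in\Lambda'$. The same is
true of $\omega$, and therefore $H_\Phi F$ is
$\Lambda\times\Lambda'$-periodic. The integral in \eqref{Eq:HConv} thus
equals
$$
\int_QH_\Phi F(z')^\rho
\sum_{\lambda\in\Lambda\times\Lambda'}e^{-|z-z'-\lambda|}\,dz',
$$
and the sum is bounded uniformly in $z$ and $z'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Mod}]
Let $F=Z_Ef$, and let $\Phi_0$ be as in Lemma \ref{Lem:Prod}, with $\psi$ a
Gaussian. Lemmas \ref{Lem:Prod} and \ref{Lem:Window}, together with
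H\"older's inequality on $Q$, give
\begin{multline*}
\nm f{M^\bp_{(\omega_0)}}
\lesssim\sup H_{\Phi_0}F
\lesssim\nm{H_\Phi F}{L^\rho(Q)}
\lesssim\nm{H_\Phi F}{L^\br_{E\times E'}(Q)}\\
\lesssim\sup H_\Phi F
\lesssim\nm{H_{\Phi_0}F}{L^\rho(Q)}
\lesssim\nm f{M^\bp_{(\omega_0)}}.
\end{multline*}
This is \eqref{Eq:Mod}. By Theorem \ref{Thm:Dist} with $\cA=\Sigma_1$,
every quasi-periodic element of $\Sigma_1'(\rr{2d})$ is $Z_Ef$ for exactly
one $f\in\Sigma_1'(\rr d)$. The last assertion follows.
\end{proof}

In particular, neither space in Theorem \ref{Thm:Mod} depends on its
window, and $W^{\br,\bp}_{Z,(\omega)}$ does not depend on $\br$. When all
exponents are equal, integration of \eqref{Eq:Prod} turns the equivalence
into an identity.

\begin{cor}
Let $0<p\le\infty$, $f\in\Sigma_1'(\rr d)$, and let $\Phi_0$ be as in Lemma
\ref{Lem:Prod}. Then
$$
\nm{V_{\Phi_0}(Z_Ef)\cdot\omega}{L^p(Q\times\rr{2d})}
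=\nm{Z_E\psi}{L^p(Q)}\,\nm{V_\phi f\cdot\omega_0}{L^p(\rr{2d})}.
$$
\end{cor}

\begin{rem}
In general $\Sigma_1$ is not dense in $M^\bp_{(\omega_0)}$, so uniqueness
of the extension has to be understood as in Theorem \ref{Thm:Mod}. If
$\max\bp<\infty$, then $\Sigma_1$ is dense, and the extension is also the
only bounded one. Indeed, for $f\in M^\bp_{(\omega_0)}$ let
$$
f_k=(2\pi)^{-\frac d2}\nm\phi{L^2}^{-2}
\int_{|Y|\le k}V_\phi f(Y)\,\pi(Y)\phi\,dY\in\Sigma_1(\rr d).
$$
Formula \eqref{Eq:Repro} below gives
$|V_\phi(f-f_k)|\lesssim(1_{|Y|>k}|V_\phi f|)*e^{-N|\cdo|}$. For large $N$
this tends to zero pointwise. Its majorant $|V_\phi f|*e^{-N|\cdo|}$,
multiplied by $\omega_0$, lies in $\sB$ by Lemma \ref{Lem:Rho} and
\eqref{Eq:Mink}. Hence $f_k\to f$ by dominated convergence.
\end{rem}

\appendix

\section{Proof of Lemma \ref{Lem:STFT}}\label{App}

The binomial theorem, Leibniz' rule and the inequality
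$t^l\le h^l\,l!\,e^{t/h}$ for $t\ge0$ give, for $s=\sigma=1$,
\begin{equation}\label{Eq:Shift}
\nm{\pi(X)\Phi}{2h}\le e^{2|X|/h}\nm\Phi h,\qquad h>0.
\end{equation}
The same bound for $\partial_k\Phi$ and $x_k\Phi$ shows that
$X\mapsto\pi(X)\Phi$ is continuous in $\Sigma_1$. Since $F$ is bounded with
respect to one of the norms $\nm\cdo{2h}$, assertion (1) follows.

The functions $\Phi$, $\Psi$ and their Fourier transforms are
$O(e^{-N|x|})$ for every $N$. Moreover,
$$
|V_\Phi\Psi(x,\xi)|\le\int|\Psi(t)\Phi(t-x)|\,dt,
\qquad
|V_\Phi\Psi(x,\xi)|=|V_{\sF\Phi}(\sF\Psi)(\xi,-x)|.
$$
Hence $V_\Phi\Psi(Y)=O(e^{-N|Y|})$ for every $N$. By this and
\eqref{Eq:Shift}, the integral in the $L^2$ inversion formula
\cite[Corollary 3.2.3]{Gr},
$$
\Psi=(2\pi)^{-\frac n2}\nm\Phi{L^2}^{-2}
\int V_\Phi\Psi(Y)\,\pi(Y)\Phi\,dY,
$$
converges absolutely in $\Sigma_1$. Replace $\Psi$ by $\pi(X)\Psi$ and
apply $F$ to obtain
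\begin{equation}\label{Eq:Repro}
V_\Psi F(X)=(2\pi)^{-\frac n2}\nm\Phi{L^2}^{-2}
\int V_\Phi F(Y)\,\overline{V_\Phi(\pi(X)\Psi)(Y)}\,dY.
\end{equation}
Since $|V_\Phi(\pi(X)\Psi)(Y)|=|V_\Phi\Psi(Y-X)|$, this gives (2).\qed

\end{document}
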